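\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\Homeo}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof that two weldings suffice]{Two weldings suffice for every circle homeomorphism: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Rodriguez's theorem that each orientation-preserving circle homeomorphism factors into two conformal weldings. The original proof rests on Bishop's theorem that log-singular maps are weldings. Ours needs neither that theorem, nor capacity, nor quasiconformal maps. One explicit zigzag curve and the monotonicity of harmonic measure show that a generic circle homeomorphism is a welding, and Baire's theorem then gives the factorization.
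\end{abstract}

\maketitle

\section{Introduction}

Write $\D$ for the unit disk, $\Sone$ for its boundary and $\D^{*}$ for its exterior in the Riemann sphere. Conformal maps $f$ and $g$ from $\D$ and $\D^{*}$ onto the two sides of a Jordan curve extend to homeomorphisms of the closures, by Carath\'eodory's theorem. The circle homeomorphisms of the form $g^{-1}\circ f$ are called \textit{conformal weldings}. They belong to the group $\Homeo$ of orientation-preserving homeomorphisms of $\Sone$.

Quasisymmetric maps are weldings by a theorem of Pfluger \cite{Pfluger}, while examples of Oikawa \cite{Oikawa} show that some elements of $\Homeo$ are not. The purpose of this paper is to give an elementary proof of the following result.

\begin{theorem}[Rodriguez {\cite[Theorem 1.1]{Rod25}}]\label{theorem:main}
Each $\phi\in\Homeo$ can be written as $\phi=k\circ h$, where $h$ and $k$ are conformal weldings.
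\end{theorem}

With Oikawa's examples, this recovers the fact, due to Vainio \cite{Vainio}, that a composition of weldings need not be a welding.

The only earlier proof that we know is the one in \cite{Rod25}, and it has two parts. A map $h\in\Homeo$ is \textit{log-singular} if, for some Borel set $E$, both $E$ and $h(\Sone\setminus E)$ have logarithmic capacity zero. Rodriguez first factors $\phi$ into two log-singular maps, using a tree of nested partitions. He then applies Bishop's theorem \cite[Theorem 3]{Bis07} that such maps are weldings. Most of the difficulty lies in that theorem, whose proof combines capacity estimates, an iterated quasiconformal extension and the measurable Riemann mapping theorem; see \cite[Sections 3--6]{Rod26} for a detailed account.

We replace both parts by a direct proof of the next statement. Give $\Homeo$ the topology of uniform convergence, and call a set \textit{residual} if its complement is a countable union of nowhere dense sets.

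\begin{theorem}\label{theorem:generic}
The conformal weldings form a residual subset of $\Homeo$.
\end{theorem}

Theorem \ref{theorem:main} follows at once, since for generic $h$ both $h$ and $\phi\circ h^{-1}$ are weldings. One more short lemma, which is not needed for Theorem \ref{theorem:main}, gives Rodriguez's sharper statement as well.

\begin{theorem}[Rodriguez {\cite[Theorem 1.4]{Rod25}}]\label{theorem:logsingular}
The two weldings in Theorem \ref{theorem:main} can be chosen to be log-singular.
\end{theorem}

The idea behind Theorem \ref{theorem:generic} is shown in Figure \ref{figure:zigzag}. Take a thin annulus along a given Jordan curve, and draw in it a zigzag that runs along almost all of \textit{both} boundary components. The harmonic measure of each tooth is then essentially that of its inner edge when seen from the inside, and that of its outer edge when seen from the outside. We are free to choose which inner edge is joined to which outer edge. So we can prescribe the welding as accurately as we like, and a small change of the welding requires only a small change of the conformal maps.

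Several ingredients have precedents. Curves that oscillate across an annulus are used by Bishop in \cite[Section 6]{Bis07}. Building on this, Binder, Yampolsky and Younsi \cite{BYY} fold a curve while barely changing its welding. That weldings are dense in $\Homeo$ follows from \cite[Theorem 1]{Bis07}. The category arguments are standard: one is the iteration from Banach's open mapping theorem, and the other is the argument behind Pettis's theorem \cite[Theorem 9.9]{Kechris}. For the descriptive set theory of weldings, see \cite{BisHard}. Theorem \ref{theorem:generic} can also be deduced quickly from Bishop's theorem (Remark \ref{remark:bishop}), so our contribution is its elementary proof and not its statement.

The remaining sections are as follows.

\textbf{Section \ref{section:prelim}:} We recall the monotonicity of harmonic measure and define the space of welding pairs.

\textbf{Section \ref{section:zigzag}:} We construct the zigzag and estimate its conformal maps.

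\textbf{Section \ref{section:generic}:} We deduce the three theorems.


\section{Preliminaries}\label{section:prelim}

Throughout, $\|\cdot\|$ is the supremum norm on $\Sone$. The space $\Homeo$ is a topological group, and its topology is given by the complete metric $\|h-k\|+\|h^{-1}-k^{-1}\|$. By Baire's theorem, residual subsets of $\Homeo$ are therefore nonempty. A \textit{lift} of $h\in\Homeo$ is an increasing homeomorphism $u$ of $\R$ with $h(e^{it})=e^{iu(t)}$. It satisfies $u(t+2\pi)=u(t)+2\pi$.

\subsection{Harmonic measure}

Let $\Omega$ be a Jordan domain in the sphere, let $z\in\Omega$, and let $E\subset\partial\Omega$ be a closed arc. Map $(\Omega,z)$ conformally onto $(\D,0)$, or onto $(\D^{*},\infty)$, and let $\omega(z,E,\Omega)$ be the length of the image of $E$. This is harmonic measure, normalized to have total mass $2\pi$. The only estimate we need is its monotonicity in the domain, a classical consequence of the maximum principle \cite[Section 4.3]{Ransford}: if $\Omega\subset\Omega'$ are Jordan domains and $E\subset\partial\Omega\cap\partial\Omega'$, then
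\begin{equation}\label{equation:monotone}
\omega(z,E,\Omega)\leq\omega(z,E,\Omega')\qquad\text{for } z\in\Omega.
\end{equation}

\subsection{Welding pairs}

\begin{definition}[Welding pair]
A \textit{welding pair} $(f,g)$ consists of conformal maps of $\D$ and $\D^{*}$ onto the inside and the outside of a Jordan curve in $\C$, with $g(\infty)=\infty$. Taking boundary values, we view the set $X$ of welding pairs as a subset of the separable Banach space $C(\Sone)^{2}$, with norm $\|(f,g)\|=\max(\|f\|,\|g\|)$. Define $W\colon X\to\Homeo$ by $W(f,g)=g^{-1}\circ f$.
\end{definition}

\begin{lemma}[Limits of welding pairs]\label{lemma:polish}
The map $W$ is continuous, and the topology of $X$ is given by some complete metric.
\end{lemma}

\begin{proof}
Suppose that $(f_{n},g_{n})\in X$ converge in $C(\Sone)^{2}$ to a pair $(f,g)$ of injective functions. Then $\gamma=f(\Sone)=g(\Sone)$ is a Jordan curve. The maps $h_{n}=W(f_{n},g_{n})$ satisfy
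$$\|g\circ h_{n}-f\|\leq\|g-g_{n}\|+\|f_{n}-f\|\to0,$$
so $h_{n}\to g^{-1}\circ f$ uniformly. This proves that $W$ is continuous. It also shows that $f$ and $g$ traverse $\gamma$ in the same direction.

We check that $(f,g)\in X$. By the maximum principle, $f_{n}(z)$ and $g_{n}(z)/z$ converge uniformly on $\overline{\D}$ and $\overline{\D^{*}}$. So $f$ and $g$ extend holomorphically to $\D$ and $\D^{*}$, except for at most a simple pole of $g$ at $\infty$. Now apply the argument principle. For $f$, it shows that $\gamma$ is traversed positively, and that $f$ takes each value inside $\gamma$ once and no value outside. For $g$, it then shows that the pole is present, and that $g$ takes each value outside $\gamma$ once and no value inside. Being open maps, $f|_{\D}$ and $g|_{\D^{*}}$ omit $\gamma$ too. Hence $(f,g)\in X$.

Thus $X$ is the intersection of its closure with the open sets
$$\{(f,g)\colon f(x)\neq f(y)\text{ and }g(x)\neq g(y)\text{ whenever }|x-y|\geq1/k\},$$
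for $k=1,2,\ldots$ So $X$ is a $G_{\delta}$ subset of a complete metric space, and every such set is completely metrizable \cite[Theorem 3.11]{Kechris}.
\end{proof}


\section{Zigzag curves and their weldings}\label{section:zigzag}

This section contains the only geometric construction in the paper. Fix $p=(f,g)\in X$. The function $F(z)=f(e^{iz})$ is uniformly continuous on the closed upper half-plane. Let
$$\rho(\delta)=\sup\{|F(z)-F(z')|\colon|z-z'|\leq\delta\}$$
be its modulus of continuity.

\begin{lemma}[Zigzag lemma]\label{lemma:zigzag}
Let $\psi\in\Homeo$, let $u$ be a lift of $W(p)^{-1}\circ\psi$, and let $\delta>\sup_{t}|u(t)-t|$. Then there are $p_{n}\in X$ such that $W(p_{n})\to\psi$ and $\|p_{n}-p\|\leq3\rho(2\delta)$ for all large $n$.
\end{lemma}

\begin{proof}
Let $v$ be a lift of $\psi$ and put $r=e^{-\delta}$. Since $f\circ W(p)^{-1}=g$ on $\Sone$, we have
\begin{equation}\label{equation:edges}
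F(t+i\delta)=f(re^{it}),\qquad F(u(t))=g(e^{iv(t)})\qquad(t\in\R).
\end{equation}
Fix $n\geq2$. For $j\in\Z$ put $t_{j}=2\pi j/n$ and $s_{j}=t_{j+1}-\tau$, where $\tau>0$ is so small that
\begin{equation}\label{equation:gaps}
\sum_{j=0}^{n-1}(t_{j+1}-s_{j})<\frac1n,\qquad\sum_{j=0}^{n-1}\bigl(v(t_{j+1})-v(s_{j})\bigr)<\frac1n.
\end{equation}
In particular $t_{j}<s_{j}<t_{j+1}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.45cm,y=1.3cm]
\fill[black!12] (0,2.3)--(0,1.3)--(1.75,1.3)--(0.4,0)--(2.15,0)
 --(2,1.3)--(3.75,1.3)--(2.4,0)--(4.15,0)
 --(4,1.3)--(5.75,1.3)--(4.4,0)--(6.15,0)
 --(6,1.3)--(7.75,1.3)--(6.4,0)--(8.15,0)--(8,1.3)--(8,2.3)--cycle;
\draw (0,1.3)--(1.75,1.3)--(0.4,0)--(2.15,0)--(2,1.3);
\draw[ultra thick] (2,1.3)--(3.75,1.3)--(2.4,0)--(4.15,0)--(4,1.3);
\draw (4,1.3)--(5.75,1.3)--(4.4,0)--(6.15,0)
 --(6,1.3)--(7.75,1.3)--(6.4,0)--(8.15,0)--(8,1.3);
\node[above] at (2,1.3) {\scriptsize $t_{j}+i\delta$};
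\node[above] at (3.45,1.3) {\scriptsize $s_{j}+i\delta$};
\node[above] at (4.45,1.3) {\scriptsize $t_{j+1}+i\delta$};
\node[below] at (2.45,0) {\scriptsize $u(t_{j})$};
\node[below] at (4.1,0) {\scriptsize $u(s_{j})$};
\node at (7,1.9) {\small inside};
\node at (7,-0.4) {\small outside};
\end{tikzpicture}
\caption{The zigzag before $F$ is applied, with the tooth $Z_{j}$ in bold. The upper edges carry nearly all the harmonic measure from the inside, and the lower edges nearly all of it from the outside.}
\label{figure:zigzag}
\end{figure}

\smallskip
\textit{Step 1: the curve.} Let $Z_{j}$ be the polygonal path
$$t_{j}+i\delta\ \longrightarrow\ s_{j}+i\delta\ \longrightarrow\ u(t_{j})\ \longrightarrow\ u(s_{j})\ \longrightarrow\ t_{j+1}+i\delta.$$
Its vertices, and hence all its points, lie within $\delta+2\pi/n$ of $t_{j}$. The segments of $\bigcup_{j}Z_{j}$ that cross the strip $0\leq\operatorname{Im}z\leq\delta$ are pairwise disjoint, because their upper ends and their lower ends come in the same order:
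$$\cdots<s_{j}<t_{j+1}<s_{j+1}<\cdots,\qquad\cdots<u(t_{j})<u(s_{j})<u(t_{j+1})<\cdots.$$
So $\bigcup_{j}Z_{j}$ is a simple path, and $Z_{j+n}=Z_{j}+2\pi$.

It follows that the arcs $\Gamma_{j}=F(Z_{j})$, $0\leq j<n$, form a Jordan curve. It lies in the annulus $f(\{r\leq|z|\leq1\})$ and is homotopic there to $f|_{\Sone}$. Hence it is positively oriented, its inside $\Omega_{n}$ contains $f(r\D)$, and its outside $\Omega_{n}^{*}$ contains $g(\D^{*})$. Let $p_{n}=(f_{n},g_{n})$ be the welding pair of this curve with
$$f_{n}(0)=f(0),\qquad f_{n}(1)=g_{n}(\psi(1))=F(i\delta).$$

\smallskip
\textit{Step 2: the preimages of the teeth.} Since $\Gamma_{0}$ starts at $F(i\delta)$, there are numbers $0=a_{0}<\cdots<a_{n}=2\pi$ and $v(0)=b_{0}<\cdots<b_{n}=v(2\pi)$ with
$$\Gamma_{j}=f_{n}\bigl(e^{i[a_{j},a_{j+1}]}\bigr)=g_{n}\bigl(e^{i[b_{j},b_{j+1}]}\bigr).$$
By \eqref{equation:edges}, $\Gamma_{j}$ contains the boundary arc $f(re^{i[t_{j},s_{j}]})$ of $f(r\D)$ and the boundary arc $g(e^{i[v(t_{j}),v(s_{j})]})$ of $g(\D^{*})$. So \eqref{equation:monotone} gives
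\begin{align*}
a_{j+1}-a_{j}&=\omega(f(0),\Gamma_{j},\Omega_{n})\geq s_{j}-t_{j},\\
b_{j+1}-b_{j}&=\omega(\infty,\Gamma_{j},\Omega_{n}^{*})\geq v(s_{j})-v(t_{j}).
\end{align*}
Summing the first inequality over the indices below $j$ and using \eqref{equation:gaps}, we get $a_{j}>t_{j}-1/n$. Summing it over the remaining indices, we get $2\pi-a_{j}>2\pi-t_{j}-1/n$. The second inequality is treated in the same way. Therefore
\begin{equation}\label{equation:nodes}
|a_{j}-t_{j}|<1/n,\qquad|b_{j}-v(t_{j})|<1/n\qquad(0\leq j\leq n).
\end{equation}

\smallskip
\textit{Step 3: the estimates.} The welding $h_{n}=W(p_{n})$ maps $e^{i[a_{j},a_{j+1}]}$ onto $e^{i[b_{j},b_{j+1}]}$ for each $j$. By \eqref{equation:nodes} and the uniform continuity of $v$, it follows that $h_{n}\to\psi$ uniformly.

If $t\in[a_{j},a_{j+1}]$, then $f_{n}(e^{it})=F(z)$ for some $z\in Z_{j}$, and
$$|z-t|\leq|z-t_{j}|+|t_{j}-t|\leq\delta+(4\pi+1)/n.$$
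As $f(e^{it})=F(t)$, this gives $\|f_{n}-f\|\leq\rho(2\delta)$ for large $n$. Finally, $g_{n}\circ h_{n}=f_{n}$, so
$$\|g_{n}-g\|=\|f_{n}-g\circ h_{n}\|\leq\|f_{n}-f\|+\|f-g\circ\psi\|+\|g\circ\psi-g\circ h_{n}\|.$$
By \eqref{equation:edges} the middle term equals $\sup_{t}|F(t)-F(u(t))|\leq\rho(\delta)$, and the last term tends to zero. Hence $\|g_{n}-g\|\leq3\rho(2\delta)$ for large $n$.
\end{proof}

\begin{corollary}\label{corollary:open}
The set $W(X)$ is dense in $\Homeo$, and $W(V)\subset\inte\overline{W(V)}$ for every open set $V\subset X$.
\end{corollary}

\begin{proof}
Lemma \ref{lemma:zigzag} applies to any $\psi$ once $\delta$ is large enough, which gives density. Given $p\in V$, choose $\delta$ so small that $V$ contains every $q\in X$ with $\|q-p\|\leq3\rho(2\delta)$. For all $\psi$ in a neighborhood of $W(p)$, the map $W(p)^{-1}\circ\psi$ has a lift $u$ with $\sup_{t}|u(t)-t|<\delta$. By the lemma, all these $\psi$ lie in $\overline{W(V)}$.
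\end{proof}


\section{Generic homeomorphisms. Proof of the main theorem}\label{section:generic}

Only Lemma \ref{lemma:polish} and Corollary \ref{corollary:open} are needed from the previous sections.

\begin{proof}[Proof of Theorem \ref{theorem:generic}]
Fix a complete metric that gives the topology of $X$, and a countable base $\mathcal{B}$ of open sets with $X\in\mathcal{B}$. For $V\in\mathcal{B}$ and $k\geq1$, consider the open set
$$O(V,k)=\bigcup\bigl\{\inte\overline{W(U)}\colon U\in\mathcal{B},\ U\subset V,\ \diam U<1/k\bigr\}.$$
The sets $U$ that occur here cover $V$, so $W(V)\subset O(V,k)$ by Corollary \ref{corollary:open}. Hence
\begin{equation}\label{equation:closure}
\overline{W(V)}\subset O(V,k)\cup\partial O(V,k).
\end{equation}
The boundary of an open set is nowhere dense. So it suffices to show that a map $\psi\in\Homeo$ lying in none of the countably many sets $\partial O(V,k)$ is a welding.

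Put $V_{0}=X$. By density, $\psi\in\overline{W(V_{0})}$. If $\psi\in\overline{W(V_{k-1})}$, then $\psi\in O(V_{k-1},k)$ by \eqref{equation:closure}, so there is $V_{k}\in\mathcal{B}$ with
$$V_{k}\subset V_{k-1},\qquad\diam V_{k}<1/k,\qquad\psi\in\overline{W(V_{k})}.$$
Choose $q_{k}\in V_{k}$ with $\|W(q_{k})-\psi\|<1/k$. The sequence $(q_{k})$ is Cauchy, so it converges to some $q\in X$. By continuity, $W(q)=\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $R$ be the set of weldings, which is residual by Theorem \ref{theorem:generic}. The map $T(h)=\phi\circ h^{-1}$ is a homeomorphism of $\Homeo$, so $R\cap T^{-1}(R)$ is residual and contains some $h$. Then $h$ and $k=T(h)$ are weldings, and $\phi=k\circ h$.
\end{proof}

We end with the refinement to log-singular factors. Recall that a Borel set $E\subset\Sone$ has logarithmic capacity zero if no probability measure $\mu$ on a compact subset of $E$ has finite energy
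$$\mathcal{E}(\mu)=\iint\log\frac{2}{|x-y|}\,d\mu(x)\,d\mu(y).$$
The splitting of arcs in the next proof is a single step of the constructions in \cite[Remark 9]{Bis07} and \cite{Rod25}; compare also \cite[Lemma 11]{Bis07}.

\begin{lemma}[Generic maps are log-singular]\label{lemma:logsingular}
The log-singular maps form a residual subset of $\Homeo$.
\end{lemma}

\begin{proof}
For an arc $I$ put $\lambda(I)=(\log(2/\diam I))^{-1/2}\in(0,\infty]$. Let $G_{k}$ be the set of $h\in\Homeo$ for which $\Sone$ is covered by finitely many closed arcs $I_{j},J_{j}$ with
$$\sum_{j}\lambda(I_{j})+\sum_{j}\lambda(h(J_{j}))<2^{-k}.$$
This set is open, since the same arcs work for nearby maps. It is also dense. Given $\psi\in\Homeo$, cut $\Sone$ into short arcs $K_{j}$; every $h$ with $h(K_{j})=\psi(K_{j})$ for all $j$ is then close to $\psi$. Split $K_{j}$ into a tiny initial arc $I_{j}$ and the rest $J_{j}$, and choose such an $h$ that maps each $J_{j}$ onto a tiny final arc of $\psi(K_{j})$. If the tiny arcs are small enough, then $h\in G_{k}$.

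Now let $h\in\bigcap_{k}G_{k}$, and choose such a cover for each $k$. Let $E$ be the Borel set of points that lie in an $I$-arc of the $k$-th cover for infinitely many $k$. Every other point lies in a $J$-arc for all large $k$. So each of $E$ and $h(\Sone\setminus E)$ is covered infinitely often by a sequence of arcs with $\sum\lambda<\infty$. Let $\mu$ be a probability measure on $\Sone$ of finite energy. The kernel is nonnegative, so $\mu(I)^{2}\log(2/\diam I)\leq\mathcal{E}(\mu)$, that is, $\mu(I)\leq\mathcal{E}(\mu)^{1/2}\lambda(I)$. By the Borel--Cantelli lemma, $\mu(E)=\mu(h(\Sone\setminus E))=0$. Hence both sets have capacity zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:logsingular}]
By Theorem \ref{theorem:generic} and Lemma \ref{lemma:logsingular}, the log-singular weldings form a residual set. Use this set as $R$ in the proof of Theorem \ref{theorem:main}.
\end{proof}

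\begin{remark}\label{remark:bishop}
If one grants Bishop's theorem, as \cite{Rod25} does, then Lemma \ref{lemma:logsingular} alone implies Theorem \ref{theorem:generic}. That lemma and the three-line proof of Theorem \ref{theorem:main} thus replace Sections 3 and 4 of \cite{Rod25}. The zigzag argument is what makes Bishop's theorem unnecessary. It does not reprove that theorem, which welds every log-singular map and not only a generic one.
\end{remark}

\end{document}
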